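\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\def\eps{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\CCC{\mathcal{C}}
\def\EEE{\mathcal{E}}
\def\NNN{\mathcal{N}}
\def\QQQ{\mathcal{Q}}
\def\ZZZ{\mathcal{Z}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Tight Bounds for Private Incremental Convex ERM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In private incremental empirical risk minimization (ERM), $T$ records arrive one at a time, and after each of them a differentially private algorithm must publish a $d$-dimensional parameter that nearly minimizes the total loss so far. Kasiviswanathan, Nissim and Jin obtained excess risk $\approx(Td)^{1/3}$ for all convex Lipschitz losses by recomputing periodically, and the batch rate $\approx\sqrt d$ for least squares. They asked whether the batch rate is attainable for general convex losses.

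We show that it is not: periodic recomputation is optimal, up to logarithmic factors, as soon as $d\ge 32\ln T$. We then show that it can nevertheless be beaten for \emph{every} convex Lipschitz loss whose records have short descriptions. For $b$-bit records and long streams, a new mechanism has excess risk $\approx T^{1/4}d^{1/2}b^{1/8}$, and its dependence on $T$, $b$ and the privacy parameter is optimal. The exponent $1/4$ is optimal even for support vector machines. Finally, we locate the critical dimension. Excess risk polylogarithmic in $T$ is attainable for all convex Lipschitz losses if and only if $d\le3$.
\end{abstract}

\section{Introduction}
A model trained on sensitive data is usually retrained as the data grows, and each published version reveals something more about the early records. Differential privacy~\cite{DMNS} under continual observation~\cite{DNPR,CSS} bounds what all the versions reveal together. For running sums, publishing at every step costs only a polylogarithmic factor more error than publishing once. This paper determines the corresponding cost for convex optimization.

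\smallskip\noindent\textbf{Incremental Setting.}
Let $\CCC$ be a closed convex subset of the Euclidean unit ball $B_2^d$. A \emph{loss} assigns to each record $z$ in a domain $\ZZZ$ a convex $1$-Lipschitz function $f_z:\CCC\to\R$. The loss is known to the algorithm. Records $z_1,\dots,z_T$ arrive in order, and after seeing $z_t$ the algorithm outputs an approximate minimizer over $\CCC$ of
\[F_t(\theta)=\sum_{i\le t}f_{z_i}(\theta).\]
The whole output sequence must be $(\eps,\delta)$-differentially private.

If only the last output is needed, the optimal excess risk is $\approx\min\{\sqrt d/\eps,T\}$~\cite{BST}. Kasiviswanathan, Nissim and Jin~\cite{KNJ} introduced the incremental problem. Their generic mechanism reruns a batch algorithm at regular intervals and has excess risk $\approx(Td)^{1/3}/\eps^{2/3}$. For least squares, where the gradient is determined by two running sums, they recovered the batch rate. They left open whether this is possible for general convex losses~\cite[end of Section~4]{KNJ}. To our knowledge, neither the generic upper bound nor the batch lower bound has since been improved by a polynomial factor.

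\smallskip\noindent\textbf{Comparison to Online Learning.}
Regret charges each output for its loss on one new record, and only the total is controlled. Here each output is evaluated on the entire history, and all outputs must be accurate. Our lower bounds use this to interrogate the same old records many times.

\subsection{Our Results}
We measure accuracy as in~\cite{KNJ}.
\begin{definition}
An algorithm is an \emph{$(\alpha,\beta)$-estimator} if on every stream, with probability at least $1-\beta$, its outputs $\theta_t\in\CCC$ satisfy $F_t(\theta_t)-\min_\CCC F_t\le\alpha$ for all $t\le T$. Let $\alpha^*(T,d,b)$ be the infimum of those $\alpha$ for which every $\CCC\subseteq B_2^d$ and every loss with $|\ZZZ|\le2^b$ admit an $(\eps,\delta)$-private $(\alpha,1/100)$-estimator. We write $\alpha^*(T,d)$ when $\ZZZ$ is unrestricted.
\end{definition}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
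\begin{tabular}{|l|l|l|}\hline
Losses & Upper bound & Lower bound\\\hline\hline
Convex, $d\ge32\ln T$ & $(Td)^{1/3}/\eps^{2/3}$ \cite{KNJ} & $(Td)^{1/3}/\eps^{2/3}$ (Thm.~\ref{thm:lower})\\\hline
Convex, $b$-bit records, $b\ge d\ge32\ln T$ & $T^{1/4}d^{1/2}b^{1/8}/\eps^{3/4}$ (Thm.~\ref{thm:upper}) & $T^{1/4}d^{1/4}b^{1/8}/\eps^{3/4}$ (Thm.~\ref{thm:lower})\\\hline
Hinge, fixed $\eps$ and $d\ge8$ & $T^{1/4}$ (Thm.~\ref{thm:svm}) & $T^{1/4-3/(2d-2)}$ (Thm.~\ref{thm:svm})\\\hline
Convex, $d\le3$ & $\polylog(T)/\eps$ (Thm.~\ref{thm:three}) & \\\hline
Convex, fixed $\eps$ and $d\ge4$ & $T^{1/3}$ \cite{KNJ} & $T^{1/80}$ (Thm.~\ref{thm:four})\\\hline
\end{tabular}
\caption{Excess risk on long streams, ignoring logarithmic factors. The theorems give the exact statements.}
\label{tab}
\end{table}

Table~\ref{tab} summarizes our bounds. The notation $\tilde O,\tilde\Theta$ hides factors polylogarithmic in $T,d,b,1/\eps,1/\delta,1/\beta$.

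\begin{enumerate}
\item[\bf(1)] \textbf{The Generic Mechanism is Optimal.} For $d\ge32\ln T$ we prove
\[\alpha^*(T,d)=\tilde\Theta\big(\min\{(Td)^{1/3}/\eps^{2/3},\,T\}\big).\]
This answers the question of~\cite{KNJ} in the negative, even for smooth losses. In logarithmic dimension the excess risk rises from polylogarithmic in the batch setting to $\approx T^{1/3}$. The reason is that one convex function can have exponentially many large flat pieces with unrelated slopes. Later records can steer the minimizer to each piece in turn.

\item[\bf(2)] \textbf{A Better Mechanism for Records of Bounded Size.} The hard loss in (1) has very long records, whereas a typical record is a short feature vector. For every loss on $b$-bit records we obtain excess risk
\[\tilde O\big(T^{1/4}d^{1/2}b^{1/8}/\eps^{3/4}+d^{3/2}b^{1/2}/\eps\big).\]
With a matching lower bound, this gives, for $32\ln T\le d\le\polylog T$ and all $b\ge d$,
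\begin{equation}\label{eq:char}
\alpha^*(T,d,b)=\tilde\Theta\big(\min\{T^{1/4}b^{1/8}/\eps^{3/4},\ T^{1/3}/\eps^{2/3},\ T\}\big).
\end{equation}
The mechanism splits $F_t$ into its tangent plane at a privately chosen anchor and a remainder. The remainder is a sum of nonnegative terms and is small near the optimum, so it suffices to know it up to a relative error. We also show that the hinge loss requires the exponent $1/4-O(1/d)$.

\item[\bf(3)] \textbf{The Critical Dimension.} For $d\le3$ we release the entire function $F_t$, at every step, with polylogarithmic error. For $d=4$ a polynomial dependence on $T$ is already necessary, even though only a minimizer is requested.
\end{enumerate}

\noindent\textbf{Organization.} Section~\ref{sec:prelim} collects the tools we use. Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:dim} prove the three results in order. Two auxiliary lemmas are proved in the appendices.

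\subsection{Related Work}
\noindent\textbf{Private ERM.} Bassily, Smith and Thakurta~\cite{BST} determined the batch rate. Ullman~\cite{Ull} extended private multiplicative weights~\cite{HR} to many convex problems on one dataset. On our unnormalized scale, the error bounds of that approach are of order $\sqrt T$ or larger. Aryanfard, Henzinger and Rostamkhani~\cite{AHR} study unconstrained linear regression in the continual setting.

\smallskip\noindent\textbf{Lower Bounds under Continual Observation.} The closest earlier lower bounds are those of Jain, Raskhodnikova, Sivakumar and Smith~\cite{JRSS}. They show that continually selecting the largest of $d$ sums requires error $\approx\min\{T^{1/3},\sqrt d\}$. We use their plan of streaming the private data first and then posing queries by means of public records. Their bounds do not exceed $\sqrt d$, and so leave the question of~\cite{KNJ} open. Our hard loss is a maximum over many nearly orthogonal directions, a device Feldman~\cite{Fel} used to study generalization. The combination of fingerprinting with reconstruction~\cite{DN} across groups of records is due to Bun, Ullman and Vadhan~\cite{BUV}.

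\smallskip\noindent\textbf{Relative Error.} Our mechanism uses the synthetic data generator of Ghazi \emph{et al.}~\cite{PREM} as a black box. Chaturvedi, Henzinger and Upadhyay~\cite{CHU} reduce continual optimization to batch optimization for data-monotone maximization problems, losing a factor $1+\kappa$ in the objective. A factor of this kind, applied to $F_t$ itself, can cost $\kappa T$ in excess risk. We avoid this by subtracting a tangent plane, a step reminiscent of variance reduction in stochastic optimization~\cite{JZ}.

\smallskip\noindent\textbf{Geometric Queries.} Huang and Roth~\cite{HuR} privately learn one-dimensional convex functions in order to answer distance queries. Muthukrishnan and Nikolov~\cite{MN} prove lower bounds for halfspace counting through discrepancy. Two of our lower bounds use the integer point--hyperplane configuration that goes back to Elekes~\cite{Ele}. Fourier analysis of such incidence matrices appears in~\cite{CHHS,AT}. We prove the version we need.

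\section{Preliminaries}\label{sec:prelim}
\noindent\textbf{Notation and Normalization.} We write $[n]=\{1,\dots,n\}$ and $v_+=\max\{v,0\}$. The norm $\|\cdot\|$ is Euclidean, and $\avg$ denotes the average of the entries of an array. We extend each $f_z$ to a convex $1$-Lipschitz function on $\R^d$ by $\theta\mapsto\min_{\theta'\in\CCC}\{f_z(\theta')+\|\theta-\theta'\|\}$. Adding a constant to $f_z$ does not affect excess risk. Throughout, $0<\eps\le1$ and $0<\delta\le1/(24T)$.

\smallskip\noindent\textbf{Differential Privacy on Streams.} As in~\cite{KNJ}, the stream is fixed in advance and $T$ is known. An algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-private} if $\Pr[\mathcal A(\Gamma)\in O]\le e^\eps\Pr[\mathcal A(\Gamma')\in O]+\delta$ for all streams $\Gamma,\Gamma'$ that differ in one record and all measurable sets $O$ of output sequences. We use three standard facts (see~\cite{DR}).
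\begin{itemize}
\item \emph{Composition.} An adaptive composition of $k$ mechanisms, each $(\eps_0,\delta_0)$-private with $\eps_0\le1$, is $(k\eps_0,k\delta_0)$-private. It is also $(\eps_0\sqrt{2k\ln(1/\delta')}+2k\eps_0^2,\ k\delta_0+\delta')$-private for every $\delta'\in(0,1)$.
\item \emph{Exponential Mechanism.} Given a score of sensitivity $\Delta$ on a finite set $\NNN$, an $(\eps,0)$-private mechanism finds, with probability $1-\beta$, an element whose score is within $2\Delta\ln(|\NNN|/\beta)/\eps$ of the minimum.
\item \emph{Tree Mechanism}~\cite{DNPR,CSS}. All prefix sums of $T$ vectors of norm at most $\Delta$ can be released online and $(\eps,\delta)$-privately. At each time the errors in the coordinates are independent centered Gaussians with standard deviation $O(\Delta\log T\sqrt{\log(1/\delta)}/\eps)$. This is the Gaussian mechanism applied to the sums over dyadic intervals, whose joint $L_2$-sensitivity is $O(\Delta\sqrt{\log T})$.
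\end{itemize}

\begin{theorem}[{\cite[Theorem 3.1]{KNJ}}]\label{thm:generic}
Every loss has an $(\eps,\delta)$-private $(\alpha,\beta)$-estimator with $\alpha=\tilde O(\min\{(Td)^{1/3}/\eps^{2/3},T\})$.
\end{theorem}

For a histogram $\mathsf S\in\R_{\ge0}^\ZZZ$ and a query $q:\ZZZ\to\{0,1\}$, let $q(\mathsf S)=\sum_z\mathsf S_zq(z)$.
\begin{theorem}[{\cite[Theorem 3.1]{PREM}}]\label{thm:prem}
Let $\ZZZ$ be finite, let $\QQQ$ be a family of queries, and let $\zeta\in(0,1/2)$. There is an $(\eps,\delta)$-private algorithm that maps the histogram $\mathsf S$ of $n$ records to a histogram $\hat{\mathsf S}$ such that, with probability at least $1-\beta$, all $q\in\QQQ$ satisfy
\[|q(\hat{\mathsf S})-q(\mathsf S)|\le\zeta q(\mathsf S)+\tilde O\Big(\frac{(\log n\log(1/\delta))^{3/2}\sqrt{\log|\ZZZ|}\,\log(|\QQQ|/\beta)}{\zeta\eps}\Big).\]
\end{theorem}

\noindent\textbf{Group Means.} All our lower bounds reduce from one batch problem. There are $n$ groups of $N$ people, and group membership is public. Each person holds a private string in $\{\pm1\}^K$. The task is to estimate $\mu=(\mu_1,\dots,\mu_n)$, where $\mu_g\in[-1,1]^K$ is the mean of the strings in group $g$. The next lemma is a form of the fingerprinting bound~\cite{BUV,DSSUV,BSU}. Its proof is in Appendix~\ref{app:fp}.

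\begin{lemma}\label{lem:fp}
Let $N\le T$. Suppose that either $N<\sqrt K/(12\eps)$, or $K=1$ and $N\le1/\eps$. There is a distribution on the strings, under which the $\mu_g$ are independent and symmetric about $0$, with the following property. For every $(\eps,\delta)$-private estimate $\hat\mu$ and every event $\EEE$ of probability at least $0.99$,
\[\E\big[\one_\EEE\avg(\hat\mu-\mu)^2\big]>1/100.\]
\end{lemma}

In each reduction the strings are drawn from this distribution, and each person contributes one \emph{private} record. These are followed by a fixed sequence of \emph{public} records, padded to total length $T$. Hence any function of the outputs of a private incremental algorithm is a private function of the strings. The event $\EEE$ is always that all outputs have excess risk at most $\alpha$.

\section{Private Incremental ERM: The Generic Mechanism is Optimal}\label{sec:lower}
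We split the parameter as $\theta=(u,w)\in\R^{d-m}\times\R^m$. The part $u$ selects a flat piece of the private losses, and the part $w$ reports the slope on that piece.

\begin{proposition}\label{prop:lower}
Let $n,B,N,m$ be positive integers such that $n$ is a power of two, $N<\sqrt{mB}/(12\eps)$ and $3n^2BN\le T$. Let $0<\gamma\le1/4$, and suppose $\R^{d-m}$ contains $nB$ unit vectors with pairwise inner products at most $1-2\gamma$. Then there is a loss on $B_2^d$ with $|\ZZZ|\le T2^{mB}$ for which every $(\eps,\delta)$-private $(\alpha,1/100)$-estimator has $\alpha=\Omega(\gamma N\sqrt n)$.
\end{proposition}
\begin{proof}
\textbf{The loss.} Call the unit vectors $a_{jl}$, for $(j,l)\in[n]\times[B]$. Let $H\in\{\pm1\}^{n\times n}$ be a Hadamard matrix. Take $K=mB$, and cut each string $s$ into blocks $s^1,\dots,s^B\in\{\pm1\}^m$. A person in group $g$ with string $s$ contributes
\begin{equation}\label{eq:loss}
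f_{g,s}(u,w)=\max_{j,l}\Big\{\ip{a_{jl}}u+\frac{\gamma H_{jg}}{\sqrt m}\ip{s^l}w\Big\}+\frac{100\gamma}{\sqrt n}\|w\|^2.
\end{equation}
The public records have losses $\pm\ip{a_{jl}}u$, so $|\ZZZ|\le n2^{mB}+2nB\le T2^{mB}$. All these functions are convex and $52$-Lipschitz on $B_2^d$. Dividing them by $52$ changes only the constant in the conclusion.

If $u=a_{jl}/2$ and $\|w\|\le1/2$, then term $(j,l)$ attains the maximum in~\eqref{eq:loss}. Indeed, it is at least $1/2-\gamma/2$, and every other term is at most $(1-2\gamma)/2+\gamma/2$.

\smallskip\noindent\textbf{The stream.} After the $nN$ private records, do the following for each $(j,l)$. Insert $nN$ copies of $-\ip{a_{jl}}u$, note the current output $(u_{jl},w_{jl})$, and insert $nN$ copies of $+\ip{a_{jl}}u$. The total length is $nN(1+2nB)\le T$.

Put $S_{jl}=(nm)^{-1/2}\sum_gH_{jg}\mu_g^l\in\R^m$, where $\mu_g^l$ is block $l$ of $\mu_g$. At the time $t$ when output $(j,l)$ is noted, bounding each maximum from below by its term $(j,l)$ gives
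\begin{equation}\label{eq:minorant}
F_t(u,w)\ge\gamma N\sqrt n\big(\ip{S_{jl}}w+100\|w\|^2\big)
=\frac{\gamma N\sqrt n}{400}\big(\|S_{jl}+200w\|^2-\|S_{jl}\|^2\big).
\end{equation}
Equality holds when $u=a_{jl}/2$ and $\|w\|\le1/2$.

\smallskip\noindent\textbf{Decoding.} Let $\hat S_{jl}=-200w_{jl}$. If $\|S_{jl}\|\le100$, the feasible point $(a_{jl}/2,-S_{jl}/200)$ minimizes the right side of~\eqref{eq:minorant} and attains equality. So on $\EEE$ we have $\|\hat S_{jl}-S_{jl}\|^2\le400\alpha/(\gamma N\sqrt n)$. If $\|S_{jl}\|>100$, then $\|\hat S_{jl}-S_{jl}\|\le200+\|S_{jl}\|\le3\|S_{jl}\|^2/100$.

The vector $S_{jl}$ is a sum of $n$ independent symmetric vectors $\xi_g$ with $\|\xi_g\|^2\le1/n$. Therefore
$\E\|S_{jl}\|^4=\E(\sum_g\|\xi_g\|^2)^2+2\sum_{g\ne g'}\E\ip{\xi_g}{\xi_{g'}}^2\le3$, and
\begin{equation}\label{eq:Serr}
\E\big[\one_\EEE\|\hat S_{jl}-S_{jl}\|^2\big]\le\frac{400\alpha}{\gamma N\sqrt n}+0.0027.
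\end{equation}
Set $\hat\mu_g^l=\sqrt{m/n}\sum_jH_{jg}\hat S_{jl}$. Since $H/\sqrt n$ is orthogonal,
$\avg(\hat\mu-\mu)^2=\frac1{nB}\sum_{j,l}\|\hat S_{jl}-S_{jl}\|^2$.
By Lemma~\ref{lem:fp}, the right side of~\eqref{eq:Serr} must exceed $0.01$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $T$ be larger than an absolute constant, and let $b\ge d\ge32\ln T$. Then
\[\alpha^*(T,d,b)=\Omega\Big(\min\Big\{\frac{(Td)^{1/4}b^{1/8}}{\eps^{3/4}},\ \frac{(Td)^{1/3}}{\eps^{2/3}},\ T\Big\}\Big).\]
Consequently, $\alpha^*(T,d)=\tilde\Theta(\min\{(Td)^{1/3}/\eps^{2/3},T\})$.
\end{theorem}
\begin{proof}
Take $m=\lfloor d/2\rfloor$ and $\gamma=1/4$. Two normalized random sign vectors in $\R^{d-m}$ have inner product above $1/2$ with probability at most $e^{-(d-m)/8}\le T^{-2}$. So there are $T$ unit vectors of the kind Proposition~\ref{prop:lower} requires. We will keep $mB\le b/2$, which ensures $|\ZZZ|\le T2^{b/2}\le2^b$.

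Let $N(B)=\lfloor\sqrt{mB}/(13\eps)\rfloor$, which is positive because $m$ is large. If $3N(1)>T$, take $n=B=1$ and $N=\lfloor T/3\rfloor$ to get $\alpha=\Omega(T)$.

Otherwise let $B$ be the largest integer with $mB\le b/2$ and $3BN(B)\le T$. By maximality, $mB=\Omega(\min\{b,(\eps Tm)^{2/3}\})$. Put $N=N(B)$, and let $n$ be the largest power of two with $3n^2BN\le T$. Then
\[N\sqrt n=\Omega\big(N^{3/4}(T/B)^{1/4}\big)=\Omega\big((Tm)^{1/4}(mB)^{1/8}\eps^{-3/4}\big).\]
Substituting the bound on $mB$ proves the first claim. The second follows by taking $b$ large and using Theorem~\ref{thm:generic}.
\end{proof}

\begin{remark}
The theorem also holds for losses with $O(1)$-Lipschitz gradients. Use the same unit vectors with $\gamma=1/8$. At the points where equality was claimed in~\eqref{eq:minorant}, term $(j,l)$ now leads by $1/8$, so it remains maximal within distance $1/20$. Replace the maximum $\varphi$ in~\eqref{eq:loss} by its Moreau envelope $\min_{\theta'}\{\varphi(\theta')+20\|\theta-\theta'\|^2\}$. For an affine function with gradient of norm $\sqrt{1+\gamma^2}$, this operation subtracts $(1+\gamma^2)/80$, and the minimum is attained within distance $1/20$ of $\theta$. Hence~\eqref{eq:minorant} and its equality case persist, up to an additive constant.
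\end{remark}

\section{Private Incremental ERM using Relative-Error Synthetic Data}\label{sec:upper}
In this section $|\ZZZ|\le2^b$ with $b\ge1$. The generic mechanism computes a minimizer every $\tau$ steps and pays $\tau$ for using it while it is stale. We use the stale point only as an anchor for a Taylor expansion, and we pay about $\sqrt\tau$. Balancing this against the cost $\sqrt{T/\tau}$ of composition gives $T^{1/4}$.

\subsection{The Mechanism and its Analysis}
First replace each $f_z$ by its Moreau envelope $\min_{\theta'\in\R^d}\{f_z(\theta')+\frac T2\|\theta-\theta'\|^2\}$. The envelope is convex and $1$-Lipschitz, has a $T$-Lipschitz gradient, and is within $1/(2T)$ of $f_z$. This changes every excess risk by at most $1$. For $\theta,\eta\in\CCC$ define
\[D_z(\theta,\eta)=f_z(\theta)-f_z(\eta)-\ip{\nabla f_z(\eta)}{\theta-\eta}\in[0,4],
\qquad \gap_t(\eta)=\max_{\theta\in\CCC}\ip{\nabla F_t(\eta)}{\eta-\theta}.\]
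These are the Bregman divergence and the Frank--Wolfe gap. Write $D_t=\sum_{i\le t}D_{z_i}$ and $\exc_t(\theta)=F_t(\theta)-\min_\CCC F_t$. The mechanism rests on the inequality
\begin{equation}\label{eq:key}
D_t(\theta,\eta)=F_t(\theta)-F_t(\eta)+\ip{\nabla F_t(\eta)}{\eta-\theta}\le\exc_t(\theta)+\gap_t(\eta).
\end{equation}

Let $\NNN\subseteq\CCC$ be a $T^{-2}$-net of size at most $(3T^2)^d$. Let $\QQQ$ consist of the queries
\[q_{\theta,\eta,l}(z)=\one[D_z(\theta,\eta)\ge l/T],\qquad\theta,\eta\in\NNN,\quad l\in[4T].\]
Then $\log|\QQQ|=O(d\log T)$. Because $\QQQ$ covers every possible anchor, old synthetic data remains valid when the anchor moves. Set
\[A=T^{1/4}d^{1/2}b^{1/8}\eps^{-3/4},\qquad\tau=(T/\eps)^{1/2}b^{-1/4},\qquad\zeta=d^{1/2}b^{3/8}(\eps T)^{-1/4},\]
so that
\begin{equation}\label{eq:balance}
A=\zeta\tau=\frac{\sqrt{dT/\tau}}\eps=\frac{d\sqrt b}{\zeta\eps}.
\end{equation}
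Assume for now that $\zeta<1/2$, which implies $1\le\tau\le T$. Cut time into epochs of $\lceil\tau\rceil$ steps, and let $k=O(T/\tau)$ be twice the number of epochs. Put $\eps_0=\eps/(4\sqrt{2k\ln(4/\delta)})$, $\delta_0=\delta/(4k)$ and $\lambda=2(1+\log_2T)$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Mechanism} \textsc{AnchoredERM}. At each time $t\in[T]$:
\begin{enumerate}
\item For each dyadic interval ending at $t$, apply Theorem~\ref{thm:prem} to its records, with parameters $\QQQ$, $\zeta$ and privacy $(\eps/\lambda,\delta/\lambda)$. Let $\hat{\mathsf S}_t$ be the sum of the synthetic histograms of the intervals in the dyadic decomposition of $[t]$.
\item If $t$ begins an epoch, choose a new anchor $\eta\in\NNN$ by the $(\eps_0,0)$-private Exponential Mechanism with score $\gap_t$. Start a fresh $(\eps_0,\delta_0)$-private Tree Mechanism on $\nabla f_{z_1}(\eta),\nabla f_{z_2}(\eta),\dots$, beginning from the first record.
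\item Let $\hat g_t$ be the current Tree Mechanism's estimate of $\nabla F_t(\eta)$. Output a minimizer $\theta_t$ over $\NNN$ of
\[\hat F_t(\theta)=\ip{\hat g_t}{\theta-\eta}+\frac1T\sum_{l=1}^{4T}q_{\theta,\eta,l}(\hat{\mathsf S}_t).\]
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:surrogate}
There is $E=\tilde O(A+d^{3/2}\sqrt b/\eps)$ such that, with probability at least $1-\beta$, for all $t\in[T]$ and $\theta\in\NNN$,
\[\big|\hat F_t(\theta)-(F_t(\theta)-F_t(\eta))\big|\le\zeta\exc_t(\theta)+E,\]
where $\eta$ is the anchor at time $t$.
\end{lemma}
\begin{proof}
We take a union bound over the $O(T)$ accuracy guarantees used below. By~\eqref{eq:balance}, $1/\eps_0=\tilde O(A/\sqrt d)$. In particular, the Tree Mechanism gives $\|\hat g_t-\nabla F_t(\eta)\|=\tilde O(\sqrt d/\eps_0)=\tilde O(A)$.

Next we bound the gap of the anchor. Suppose $t$ begins an epoch, $\theta^*$ minimizes $F_t$ over $\CCC$, and $\eta^*\in\NNN$ is within $T^{-2}$ of $\theta^*$. For every $\theta\in\CCC$,
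\begin{align*}
\ip{\nabla F_t(\eta^*)}{\eta^*-\theta}={}&\ip{\nabla F_t(\eta^*)-\nabla F_t(\theta^*)}{\eta^*-\theta}\\
&+\ip{\nabla F_t(\theta^*)}{\eta^*-\theta^*}+\ip{\nabla F_t(\theta^*)}{\theta^*-\theta}\le2+1+0.
\end{align*}
So $\gap_t(\eta^*)\le3$. Replacing a record changes the gap by at most $4$, and appending one changes it by at most $2$. Hence, throughout the epoch,
\[\gap_t(\eta)\le3+\tilde O(d/\eps_0)+2\lceil\tau\rceil=\tilde O(\tau+A\sqrt d).\]
By~\eqref{eq:balance} it follows that $\zeta\gap_t(\eta)=\tilde O(A+d^{3/2}\sqrt b/\eps)$.

Finally, $\frac1T\sum_lq_{\theta,\eta,l}(z)$ is $D_z(\theta,\eta)$ rounded down to a multiple of $1/T$. Sum the guarantee of Theorem~\ref{thm:prem} over $l$ and over the $O(\log T)$ intervals that make up $[t]$. This gives, for all $\theta,\eta\in\NNN$ simultaneously,
\[\Big|\frac1T\sum_lq_{\theta,\eta,l}(\hat{\mathsf S}_t)-D_t(\theta,\eta)\Big|
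\le\zeta D_t(\theta,\eta)+1+\tilde O\Big(\frac{d\sqrt b}{\zeta\eps}\Big)=\zeta D_t(\theta,\eta)+\tilde O(A).\]
Apply~\eqref{eq:key} to the right side, and add the error $2\|\hat g_t-\nabla F_t(\eta)\|$ of the linear term.
\end{proof}

\begin{theorem}\label{thm:upper}
Every loss with $|\ZZZ|\le2^b$ has an $(\eps,\delta)$-private $(\alpha,\beta)$-estimator with
\[\alpha=\tilde O\Big(\frac{T^{1/4}d^{1/2}b^{1/8}}{\eps^{3/4}}+\frac{d^{3/2}b^{1/2}}\eps\Big).\]
\end{theorem}
\begin{proof}
By~\eqref{eq:balance}, $A^3=\zeta Td/\eps^2$. So if $\zeta\ge1/2$, Theorem~\ref{thm:generic} suffices. Otherwise we use \textsc{AnchoredERM}.

\smallskip\noindent\textbf{Privacy Analysis.} A record lies in at most $\lambda/2$ dyadic intervals, so the histograms of Step~1 are jointly $(\eps/2,\delta/2)$-private. The anchors and gradient estimates come from an adaptive composition of $k$ mechanisms, each $(\eps_0,\delta_0)$-private. This composition is also $(\eps/2,\delta/2)$-private. Step~3 is post-processing.

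\smallskip\noindent\textbf{Utility Analysis.} Some $\theta^\circ\in\NNN$ has $\exc_t(\theta^\circ)\le1$. Since $\hat F_t(\theta_t)\le\hat F_t(\theta^\circ)$, Lemma~\ref{lem:surrogate} gives
$(1-\zeta)\exc_t(\theta_t)\le(1+\zeta)\exc_t(\theta^\circ)+2E$.
Hence $\exc_t(\theta_t)\le3+4E$.
\end{proof}

\begin{corollary}
Equation~\eqref{eq:char} holds for $32\ln T\le d\le\polylog T$ and $b\ge d$.
\end{corollary}
\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. If the first term of~\eqref{eq:char} is the smallest, then $b\le(\eps T)^{2/3}$. In that case $\sqrt b/\eps$ is at most the first term, and Theorem~\ref{thm:upper} gives the upper bound. Otherwise Theorem~\ref{thm:generic} does.
\end{proof}

\subsection{Support Vector Machines}
We now show that the exponent $1/4$ is forced by a standard loss. We need a lemma saying that noisy point--hyperplane incidence counts determine most of the weights on the hyperplanes.

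Let $k,h,W$ be positive integers and $M=1600h$. A pair $(a,c)\in[h]^k\times[W]$ represents the hyperplane $y=\ip ax+c$. Let $X\subset\Z^k$ be a translate of $\{-M,\dots,M\}^k$. Let $Y$ be a finite interval of integers containing $\ip ax+c$ for all such $(a,c)$ and all $x\in X$. For an array $\mu$ indexed by $[h]^k\times[W]$, define
\[R\mu(x,y)=\sum_{(a,c):\ \ip ax+c=y}\mu(a,c),\qquad(x,y)\in X\times Y.\]

\begin{lemma}\label{lem:inc}
There is a linear map $\Dec$ with the following property. Let the entries of $\mu$ be independent, centered and in $[-1,1]$. Let $r$ be a random array, possibly dependent on $\mu$, such that $\|r-R\mu\|_\infty\le E$ on an event $\EEE$. Then
\[\Big(\E\big[\one_\EEE\avg(\Dec r-\mu)^2\big]\Big)^{1/2}\le\frac1{20}+\frac E{h^k}\sqrt{\frac{|X||Y|}W}.\]
\end{lemma}
The proof is in Appendix~\ref{app:inc}.

The hinge loss is $f_z(\theta)=(1-\ip z\theta)_+$, where $z\in B_2^d$ is the feature vector multiplied by the label. It is affine on the unit ball, so we take $\CCC=3B_2^d$. This differs from our normalization by a constant rescaling.

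\begin{theorem}\label{thm:svm}
The hinge loss has an $(\eps,\delta)$-private $(\alpha,\beta)$-estimator with $\alpha=\tilde O(T^{1/4}d^{5/8}/\eps^{3/4}+d^2/\eps)$. Conversely, for fixed $d\ge8$ and sufficiently large $\eps T$, every $(\eps,\delta)$-private $(\alpha,1/100)$-estimator for it has
\[\alpha=\Omega\Big(\frac1\eps\,(\eps T)^{\frac14-\frac3{2d-2}}\Big),\]
where the constant depends on $d$.
\end{theorem}
\begin{proof}
Rounding the records to a $1/T$-net changes each $F_t$ by at most $3$. The upper bound is then Theorem~\ref{thm:upper} with $b=O(d\log T)$. In the lower bound all constants may depend on $d$.

\smallskip\noindent\textbf{The records.} Take $k=d-3$, $W=h^2$, $X=\{-M,\dots,M\}^k$ and $Y=\{y\in\Z:|y|\le kMh+h^2\}$. The groups are the $n=h^{k+2}$ pairs $(a,c)$, with $K=1$ and $N=\lfloor1/\eps\rfloor$. Write $\theta=(u,w)\in\R^{k+2}\times\R$ and define
\[\phi_{a,c}=\frac12\Big(1,\ \frac a{h\sqrt k},\ \frac c{h^2}\Big),\qquad
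u_{x,y}=\big(2-4\gamma(y+\tfrac12),\ 4\gamma h\sqrt k\,x,\ 4\gamma h^2\big).\]
Here $\gamma=\Theta(h^{-2})$ is small enough that $\gamma\le1/3$ and $\|u_{x,y}\|\le5/2$ on $X\times Y$. A person in group $(a,c)$ with bit $s$ contributes $z=(\phi_{a,c},\gamma s)\in B_2^d$. We have
\[1-\ip{\phi_{a,c}}{u_{x,y}}=2\gamma\big(y-\ip ax-c+\tfrac12\big).\]
This is at least $\gamma$ on $I(x,y)=\{(a,c):\ip ax+c\le y\}$, and at most $-\gamma$ elsewhere. Put $S(x,y)=N\sum_{I(x,y)}\mu(a,c)$. The total private loss is at least
\[N\sum_{I(x,y)}\big(1-\ip{\phi_{a,c}}u\big)-\gamma S(x,y)\,w,\]
with equality at the feasible points $(u_{x,y},w)$, $|w|\le1$.

\smallskip\noindent\textbf{The stream.} Records with $\|z\|\le1/3$ have affine loss on $\CCC$. With $\lceil3V\rceil$ of them we can add, up to a constant, any linear function whose gradient has norm at most $V$. For each $(x,y)$, bring the sum of the public losses to $N\sum_{I(x,y)}\ip{\phi_{a,c}}u+\gamma vw$ plus a constant, and let $v$ run through the integers from $-nN$ to $nN$. This takes $O(nN)$ records for each $(x,y)$, and $O(h^{2k+4}/\eps)$ in all. So we may take $h=\Theta((\eps T)^{1/(2k+4)})$.

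\smallskip\noindent\textbf{Decoding.} Fix $(x,y)$ and write $S=S(x,y)$. Up to a constant, the objective at step $v$ is at least $\gamma(v-S)w$, and it takes the value $-\gamma|v-S|$ at a feasible point. On $\EEE$ the output therefore satisfies $\gamma(v-S)w\le\alpha-\gamma|v-S|$. So $w>0$ if $v<S-\alpha/\gamma$, and $w<0$ if $v>S+\alpha/\gamma$. The first $v$ with $w\le0$, or $nN$ if there is none, is thus within $\alpha/\gamma+1$ of $S$.

Now $R\mu(x,y)=(S(x,y)-S(x,y-1))/N$, and $S$ vanishes below $Y$. So on $\EEE$ we know $R\mu$ up to $E=2(\alpha/\gamma+1)/N$. The bound in Lemma~\ref{lem:inc} is $1/20+O(Eh^{-k/2})$, and by Lemma~\ref{lem:fp} it exceeds $1/10$. For large $h$ this gives $\alpha=\Omega(\gamma Nh^{k/2})=\Omega(h^{k/2-2}/\eps)$. Finally, $\frac{k/2-2}{2k+4}=\frac14-\frac3{2d-2}$.
\end{proof}

\begin{remark}
On the same domain, the logistic loss $\ln(1+e^{-\ip z\theta})$ admits the batch rate $\tilde O(\sqrt d/\eps)$. This follows by polynomial approximation, as in the functional mechanism~\cite{ZZXYW}. The series $\ln(1+e^{-v})=\sum_jc_jv^j$ has radius of convergence $\pi>3$. Truncating it at degree $O(\log T)$ writes the loss, up to $1/T$, as $\ip{\phi(z)}{\psi(\theta)}$, where
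\[\phi(z)=\big(\sqrt{|c_j|3^j}\,z^{\otimes j}\big)_j,\qquad
\psi(\theta)=\big(\mathrm{sign}(c_j)\sqrt{|c_j|3^j}\,(\theta/3)^{\otimes j}\big)_j.\]
Both vectors have norm $O(1)$. The Tree Mechanism on the $\phi(z_t)$ therefore estimates each $F_t(\theta)$ with Gaussian noise of standard deviation $\tilde O(1/\eps)$. Minimize over a $1/T$-net and take a union bound.
\end{remark}

\section{Private Incremental ERM: The Critical Dimension}\label{sec:dim}
We return to unrestricted record domains, and ask in which dimensions the question of~\cite{KNJ} has a positive answer.

\subsection{Dimension at Most Three}
We apply the Tree Mechanism to the coefficients of the losses in a hierarchical (Faber--Schauder) interpolation scheme. Convexity keeps the coefficient vector short.

\begin{theorem}\label{thm:three}
For $d\le3$, every loss has an $(\eps,\delta)$-private $(\alpha,\beta)$-estimator with
\[\alpha=O\big(\log^2T\sqrt{\log(1/\delta)\log(T/\beta)}\,/\eps\big).\]
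\end{theorem}
\begin{proof}
Let $G_0=\{\pm1\}^d$. For $1\le j\le J=d\lceil\log_2T\rceil$, obtain the grid $G_j\subset[-1,1]^d$ from $G_{j-1}$ by halving the spacing in one coordinate, taking the coordinates cyclically. Suppose step $j$ refines the coordinate direction $e$ to spacing $s\le1$. Each new point $p$ is the midpoint of $p\pm se\in G_{j-1}$. For a loss $f$ normalized by $f(0)=0$, set
\[c_p(f)=\tfrac12\big(f(p+se)+f(p-se)\big)-f(p).\]
For $p\in G_0$ set $c_p(f)=f(p)$.

Along a grid line in direction $e$, the slopes of $f$ between consecutive points are nondecreasing and lie in $[-1,1]$. The coefficient $c_p(f)$ is $s/2$ times the increase in slope at $p$. So the new coefficients on the line are nonnegative and sum to at most $s$, and their squares sum to at most $s^2$. All spacings of $G_j$ are at least $s$, so there are at most $(3/s)^{d-1}$ lines. Step $j$ thus contributes at most $3^{d-1}s^{3-d}\le9$ to $\|c(f)\|^2$, and $\|c(f)\|^2\le24+9J$.

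Run the Tree Mechanism on the vectors $c(f_{z_t})$. By linearity it privately releases $c(F_t)$, with independent Gaussian errors of standard deviation $\sigma=O(\log^{3/2}T\sqrt{\log(1/\delta)}/\eps)$. From the noisy coefficients $\hat c_p$, define $\hat F_t(p)=\hat c_p$ on $G_0$, and recursively
\[\hat F_t(p)=\tfrac12\big(\hat F_t(p+se)+\hat F_t(p-se)\big)-\hat c_p.\]
By induction, the error at a point of $G_j$ is a centered Gaussian of variance at most $(j+1)\sigma^2$. Since $|G_J|=O(T^3)$, with probability $1-\beta$ all errors at all times are $O(\sigma\sqrt{J\log(T/\beta)})$.

Minimize $\hat F_t$ over the points of $G_J$ within distance $2/T$ of $\CCC$, and output the projection of the minimizer onto $\CCC$. Every point of $\CCC$ is within $2/T$ of $G_J$, so rounding and projecting add at most $4$ to the excess risk.
\end{proof}

\subsection{Dimension Four}
In the previous reductions we knew which linear term would steer the minimizer to a given flat piece. The next lemma removes the need to know this, provided we try all linear terms.

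\begin{lemma}\label{lem:tilt}
Let $F,F':\R^4\to\R$ be convex and $L$-Lipschitz, with $L$ an integer. Suppose that for every $v\in\{-L,\dots,L\}^4$ some point of $B_2^4$ minimizes both $F-\ip v\cdot$ and $F'-\ip v\cdot$ over $B_2^4$ to within $\alpha$. If $F$ and $F'$ are affine on a segment $[p^-,p^+]\subseteq B_2^4$, then their increments $\Delta=F(p^+)-F(p^-)$ and $\Delta'=F'(p^+)-F'(p^-)$ satisfy $|\Delta-\Delta'|\le4\alpha+8$.
\end{lemma}
\begin{proof}
Let $p$ be the midpoint of the segment, and let $2v^*$ be a subgradient of $F+F'$ at $p$. Choose a grid vector $v$ with $\|v-v^*\|\le1$, and let $\theta$ be the corresponding common approximate minimizer. Compare $\theta$ with $p^+$ for $F$ and with $p^-$ for $F'$, and add:
\begin{align*}
F(p^+)+F'(p^-)&\ge(F+F')(\theta)-2\ip v{\theta-p}-2\alpha\\
&\ge(F+F')(p)+2\ip{v^*-v}{\theta-p}-2\alpha\ \ge\ (F+F')(p)-4-2\alpha.
\end{align*}
The left side equals $(F+F')(p)+(\Delta-\Delta')/2$. Exchanging $F$ and $F'$ gives the other inequality.
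\end{proof}

In the construction below, each person's loss has a crease along a hyperplane. We divide space into $h^6$ columns and shift the crease slightly up or down in each column, according to a private bit. Fingerprinting across the columns gains a factor $h^3$, and incidences within a column gain $h^{3/2}$. Normalizing the Lipschitz constant loses only $h^4$.

\begin{theorem}\label{thm:four}
For every $d\ge4$ and all sufficiently large $T$, we have $\alpha^*(T,d)=\Omega(T^{1/80})$.
\end{theorem}
\begin{proof}
It suffices to treat $d=4$, $\CCC=B_2^4$ and $\eps=1$.

\smallskip\noindent\textbf{The loss.} Use the notation of Lemma~\ref{lem:inc} with $k=3$ and $W=h^4$. For $q\in[h^2]^3$, let
\[X_q=4Mq+\{-M,\dots,M\}^3,\qquad\ell_q(x)=\ip qx/M-2\|q\|^2.\]
Points of these boxes have norm $O(h^3)$, so one symmetric interval $Y$ of length $O(h^4)$ serves for all of them. Any $x\in X_q$ can be written as $4M(q+\xi)$ with $\|\xi\|_\infty\le1/4$. For $q'\ne q$, the integrality of $q-q'$ then gives
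\begin{equation}\label{eq:lead}
\ell_q(x)-\ell_{q'}(x)=2\|q-q'\|^2+4\ip{q-q'}\xi\ge\|q-q'\|^2\ge1.
\end{equation}

The groups are the $h^7$ pairs $(a,c)\in[h]^3\times[h^4]$. Strings are indexed by $q$, so $K=h^6$, and we take $N=\lfloor h^3/13\rfloor$. For a person in group $(a,c)$ with string $s$, consider the convex function
\[\varphi(x,y)=\max_q\Big\{\ell_q(x)+\big(y-\ip ax-c+s_q/2\big)_+\Big\},\qquad(x,y)\in\R^3\times\R.\]
Identify $(x,y)$ with $\theta=(x/(Ch^3),\,y/(Ch^4))$. The constant $C$ is chosen so that every segment $\{x\}\times[y-\frac12,y+\frac12]$ with $x\in\bigcup_qX_q$ and $y\in Y$ lies in $B_2^4$. The affine pieces of $\varphi$ have $x$-gradient $O(h)$ and $y$-derivative $0$ or $1$. So $\varphi$ is $\Lambda$-Lipschitz in $\theta$ for a common $\Lambda=O(h^4)$. The person's loss is $\varphi/\Lambda$. Let $F$ be the sum of these $L=h^7N\le h^{10}$ losses.

The positive parts in $\varphi$ differ from one another by at most $1$. By~\eqref{eq:lead}, term $q$ therefore attains the maximum whenever $x\in X_q$. Its crease is at a half-integer value of $y$, so $\varphi$ is affine on each of the segments above. For $x\in X_q$, its increment along the segment is $1$ if $y>\ip ax+c$, is $0$ if $y<\ip ax+c$, and is $(1+s_q)/2$ if $y=\ip ax+c$. The increment of $F$ is thus
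\begin{equation}\label{eq:increment}
(\text{a quantity independent of the strings})+\frac N{2\Lambda}R\mu^q(x,y),
\end{equation}
where $\mu^q(a,c)$ is the mean of $s_q$ in group $(a,c)$.

\smallskip\noindent\textbf{The stream.} The public records have losses $\pm\ip{e_i}\theta$, where $e_1,\dots,e_4$ are the coordinate vectors. Order them so that their running sum passes through $-\ip v\theta$ for every $v\in\{-L,\dots,L\}^4$. This takes $O(L^4)=O(h^{40})$ records, so we may take $h=\Theta(T^{1/40})$.

\smallskip\noindent\textbf{Decoding.} Given the outputs, pick the first assignment of strings for which all the outputs would have excess risk at most $\alpha$, or a default assignment if there is none. On $\EEE$ such an assignment exists, since the true one qualifies. Let $F'$ be its total private loss and $\tilde\mu$ its group means. On $\EEE$, Lemma~\ref{lem:tilt} applies to $F$ and $F'$. By~\eqref{eq:increment}, for every $q$,
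\[\max_{X_q\times Y}|R\tilde\mu^q-R\mu^q|\le E:=\frac{2\Lambda(4\alpha+8)}N=O\big(h(\alpha+1)\big).\]
Set $\hat\mu^q=\Dec(R\tilde\mu^q)$, using the decoder for $X_q\times Y$. Lemma~\ref{lem:inc}, averaged over $q$, gives
\[\E\big[\one_\EEE\avg(\hat\mu-\mu)^2\big]\le\big(1/20+O(Eh^{-3/2})\big)^2.\]
By Lemma~\ref{lem:fp} we must have $E=\Omega(h^{3/2})$. Hence $\alpha+1=\Omega(h^{1/2})=\Omega(T^{1/80})$.
\end{proof}

\subsection{Discussion}
For fixed $d$ and $\eps$, and $\delta=T^{-2}$, Theorems~\ref{thm:three} and~\ref{thm:four} show that $\alpha^*(T,d)$ is polylogarithmic in $T$ exactly when $d\le3$.

As the fixed dimension grows, the exponent tends to $1/3$. To see this, apply Proposition~\ref{prop:lower} with $\eps=m=n=1$, $B=\lfloor T^{2/3}\rfloor$ and $N=\lfloor\sqrt B/13\rfloor$. The unit sphere in $\R^{d-1}$ contains $B$ points at pairwise distance $\Omega(B^{-1/(d-2)})$, so we may take $\gamma=\Theta(B^{-2/(d-2)})$. For fixed $d\ge7$ this gives $\alpha^*(T,d)=\Omega(T^{1/3-4/(3d-6)})$.

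Three questions remain. We do not know the exact exponent in any fixed dimension $d\ge4$, and we have not optimized the value $1/80$. For $b$-bit records, the leading terms of Theorems~\ref{thm:lower} and~\ref{thm:upper} differ by a factor $d^{1/4}$. Finally, \textsc{AnchoredERM} enumerates $\ZZZ$ and a net of $\CCC$, so its running time is exponential in $b$ and $d\log T$. We do not know whether the exponent $1/4$ is attainable for the hinge loss in time polynomial in both $T$ and $d$.

\appendix
\section{Proof of Lemma~\ref{lem:fp}}\label{app:fp}
Clipping $\hat\mu$ to $[-1,1]$ does not increase its error, so assume it is clipped. If the conclusion failed, Cauchy--Schwarz would give $\E\avg|\hat\mu-\mu|\le0.1+2\cdot0.01<1/6$. We draw the groups independently and show that $\E\avg|\hat\mu_g-\mu_g|>1/6$ for each $g$. Fix $g$, drop it from the notation, and treat the other groups as internal randomness of the algorithm.

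\smallskip\noindent\textbf{Case $N<\sqrt K/(12\eps)$.} Draw $p$ uniformly from $[-1,1]^K$. Given $p$, draw independent signs $s_{ij}$ with mean $p_j$, for $i\in[N]$ and $j\in[K]$. Let $\psi_j(p_j)=\E[\hat\mu_j\mid p_j]$, which is a polynomial. Differentiating the probabilities $\prod_i(1+s_{ij}p_j)/2$ gives
\[(1-p_j^2)\psi_j'(p_j)=\E\Big[\hat\mu_j\sum_i(s_{ij}-p_j)\ \Big|\ p_j\Big].\]
Integrating by parts, and using $\E[p_j\mu_j]=1/3$, we get
\[\E\Big[\hat\mu_j\sum_i(s_{ij}-p_j)\Big]=2\E[p_j\hat\mu_j]\ge\frac23-2\E|\hat\mu_j-\mu_j|.\]
Put $Z_i=\ip{\hat\mu}{s_i-p}$. If $\E\avg|\hat\mu-\mu|\le1/6$, then $\sum_i\E Z_i\ge K/3$.

Define $Z_i'$ in the same way, except that $\hat\mu$ is computed with $s_i$ replaced by a fresh sample. Given $p$, that estimate is independent of $s_i$. So $\E Z_i'=0$ and $\E(Z_i')^2\le K$, whence $\E(Z_i')_+=\E(-Z_i')_+\le\sqrt K/2$. Both $Z_i$ and $Z_i'$ are bounded by $2K$ in absolute value. Condition on $p$ and on all the strings, and integrate the privacy inequality over tail events. This yields
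\[\E(Z_i)_+\le e^\eps\E(Z_i')_++2K\delta,\qquad\E(-Z_i)_+\ge e^{-\eps}\E(-Z_i')_+-2K\delta.\]
Thus $\E Z_i\le\sinh(\eps)\sqrt K+4K\delta$. Summing over $i$ gives
$\sum_i\E Z_i\le2\eps N\sqrt K+4KN\delta<K/6+K/6$, a contradiction.

\smallskip\noindent\textbf{Case $K=1$ and $N\le1/\eps$.} Give all members of the group the same uniformly random sign $\mu$. Guess $\mu$ by the sign of $\hat\mu$, and let $\rho$ be the probability that the guess is wrong. Applying the privacy inequality $N$ times gives $1-\rho\le e\rho+eN\delta$. Hence $\E|\hat\mu-\mu|\ge\rho\ge(1-e/24)/(1+e)>1/6$. \qed

\section{Proof of Lemma~\ref{lem:inc}}\label{app:inc}
Write $\mathrm e(t)=e^{2\pi it}$, and let $\|t\|_{\mathbb T}$ be the distance from $t$ to $\Z$. Extend arrays by zero in their last variable and take Fourier series in it, so that for example $\mu_\xi(a)=\sum_c\mu(a,c)\mathrm e(\xi c)$ for $\xi\in[0,1)$. By the choice of $Y$,
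\[(R\mu)_\xi=V_\xi\,\mu_\xi,\qquad V_\xi=\big(\mathrm e(\xi\ip ax)\big)_{x\in X,\ a\in[h]^k}.\]
Call $\xi$ \emph{good} if $\|j\xi\|_{\mathbb T}\ge2/M$ for all $1\le j<h$. The bad set has measure at most $4h/M=1/400$.

We claim that for good $\xi$ the least singular value of $V_\xi$ is at least $h^{k/2}$. Translating $X$ multiplies $V_\xi$ by a diagonal unitary matrix, and for centered $X$ the matrix is a $k$-fold tensor power. So it suffices to treat $k=1$ and $X=\{-M,\dots,M\}$. The Fej\'er kernel
\[\Phi(t)=\sum_{|x|\le M}\Big(1-\frac{|x|}M\Big)\mathrm e(xt)=\frac{\sin^2(\pi Mt)}{M\sin^2(\pi t)}\]
satisfies $\Phi(0)=M$ and $0\le\Phi(t)\le1/(4M\|t\|_{\mathbb T}^2)$. Its weights are at most $1$, so $V_\xi^*V_\xi$ dominates the matrix $(\Phi(\xi(a-a')))_{a,a'}$ in the positive semidefinite order. The points $\xi a$ are $2/M$-separated modulo $1$. The off-diagonal entries in any row of the latter matrix therefore sum to at most
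\[2\sum_{j\ge1}\frac1{4M(2j/M)^2}=\frac{\pi^2M}{48}\le\frac M4.\]
Its least eigenvalue is thus at least $3M/4\ge h$, which proves the claim.

To define $\Dec r$, apply the pseudoinverse of $V_\xi$ to $r_\xi$ for good $\xi$, and use $0$ for bad $\xi$. Then invert the Fourier transform, take the real part, and restrict to $c\in[W]$. By Parseval's identity, $\Dec$ has operator norm at most $h^{-k/2}$. Since the entries of $\mu$ are independent and centered, Parseval's identity also gives
\[\E\|\Dec R\mu-\mu\|^2\le\int_{\text{bad}}\sum_a\E|\mu_\xi(a)|^2\,d\xi\le\frac{h^kW}{400}.\]
On $\EEE$ we have $\|\Dec(r-R\mu)\|\le h^{-k/2}E\sqrt{|X||Y|}$. Apply the triangle inequality and divide by $\sqrt{h^kW}$. \qed

\end{document}
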